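\documentclass[aps,prd,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Gauge Invariance in Extended QED: When Is Momentum Routing Invariance Necessary?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all linear prescriptions for one-loop divergent integrals that preserve the photon Ward identities in the QED sector of the Standard Model Extension. The prescription need not be Lorentz covariant, and each diagram may have its own fixed routing. In the minimal theory, to all orders in Lorentz violation and for any number of photons, the solutions are the routing invariant prescriptions together with one arbitrary four-vector. The absence of a photon mass already forces this form. Dimension-five operators remove the vector, and in the full nonminimal theory gauge invariance in a single routing is equivalent to routing invariance. For covariant prescriptions we solve the conditions order by order. At first order, with $d^{\rho\nu}$ symmetric, the equivalence asserted in earlier work fails, since surface terms in the ratio $1:2:3$ satisfy every Ward identity. It is restored at second order.
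\end{abstract}

\maketitle

\section{Introduction}

Symmetries dictate the form of a quantum field theory, but a loop calculation respects them only if the treatment of divergent integrals does. When a Ward identity fails, either the theory is anomalous or that treatment is inadequate. In the second case finite counterterms repair the identity, and it is natural to ask which treatments need no repair.

The question is of practical interest in the Standard Model Extension (SME) \cite{CK}, where Lorentz and CPT violation can induce finite terms whose value depends on the regularization \cite{JK,Jackiw}. Its electromagnetic sector, extended QED (EQED), was renormalized at one loop in Ref.~\cite{KLP}. Algebraic renormalization was applied to the minimal theory in Refs.~\cite{DelCima,SS}, and the latter finds no gauge anomaly at any order. Operators of arbitrary mass dimension are classified in Ref.~\cite{KL}. These works do not determine which regularizations preserve the identities.

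Implicit regularization \cite{IReg} is well suited to that problem, because it displays the regularization dependence as a set of surface terms. They vanish when momentum routing invariance (MRI) holds. Ferreira \emph{et al.} \cite{Ferreira} argued that MRI is necessary and sufficient for abelian gauge invariance, and related conditions are known for cutoff schemes \cite{CL,PS}. The closest work to ours is that of Vieira, Cherchiglia and Sampaio \cite{VCS}. They computed the two- and three-photon identities of minimal EQED at first order in Lorentz violation, using covariant surface terms, and concluded that the same equivalence holds there. MRI has since been used to fix induced terms \cite{V22} and to treat a dimension-five operator \cite{V25}.

The delicate half of the equivalence is necessity. The argument of Ref.~\cite{Ferreira} keeps the routings arbitrary, whereas a calculation needs the Ward identities in only one routing. This is a weaker demand. In ordinary QED, transversality of the vacuum polarization in a fixed routing leaves one surface term free \cite{BSNH,V22}.

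In this work we solve the weaker problem for every linear one-loop prescription, every number of photons and all orders in Lorentz violation. In the minimal theory the gauge invariant prescriptions form a six-parameter family, labeled by the two scalar divergent integrals and a four-vector that violates MRI. In the nonminimal theory the vector is excluded. Both MRI and Lorentz covariance of the prescription then follow from gauge invariance. We also find the exact conditions on covariant surface terms at each finite order. They correct the first-order result of Ref.~\cite{VCS} and determine the induced Chern-Simons term.

Section \ref{model} introduces the amplitudes and Sec.~\ref{basic} the prescriptions. In Sec.~\ref{eval} we reduce the Ward identities to surface terms, and in Sec.~\ref{relation} we solve the resulting conditions. Section \ref{concl} contains our conclusions. The appendix collects traces, integrals and a comparison with Ref.~\cite{VCS}.

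\section{The model and its photon amplitudes}
\label{model}

We absorb the charge into $A_\nu$ and write the fermion Lagrangian as $\bar\psi K[A]\psi$, where
\begin{equation}
K[A]=\gamma^\nu\pi_\nu-m+Q(\pi),\qquad \pi_\nu=i\partial_\nu+A_\nu,\qquad m>0 .
\end{equation}
In the minimal theory
\begin{equation}
Q(k)=\Big(c^{\rho\nu}\gamma_\rho+d^{\rho\nu}\gamma_5\gamma_\rho+e^\nu+if^\nu\gamma_5+\tfrac12 g^{\lambda\rho\nu}\sigma_{\lambda\rho}\Big)k_\nu
-m_5\gamma_5-\slashed a-\gamma_5\slashed b-\tfrac12H^{\rho\nu}\sigma_{\rho\nu}.
\end{equation}
In the nonminimal theory $Q$ is any matrix polynomial in the noncommuting $\pi_\nu$, so it includes couplings to $F_{\alpha\beta}$. In both cases $K[A+\partial\chi]=e^{i\chi}K[A]e^{-i\chi}$. All identities below are understood order by order in the coefficients of $Q$. The photon-sector coefficients do not enter a fermion loop.

The Dirac algebra must be specified, because index contraction does not commute with a shift invariant integration \cite{BCP}. We use the rule stated in Ref.~\cite{VCS}. The matrix $\gamma_5$ is not anticommuted, and traces containing it are fully symmetrized. A factor $k^2$ produced by a trace is canceled against denominators, while loop momenta contracted with external tensors give tensor integrals. This is the 't~Hooft-Veltman algebra \cite{HV}. At one loop it is implemented with $4\times4$ matrices by adding $i\mu\gamma_5$ to the free operator and keeping the part of each trace that is even in $\mu$ \cite{FDF}. Indeed, this matrix anticommutes with $\gamma^\nu$, commutes with $\gamma_5$ and turns $k^2$ into $k^2-\mu^2$. From now on
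\begin{equation}
K(k)=K_0+Q(k),\qquad K_0=\slashed k+i\mu\gamma_5-m,\qquad S=K^{-1},\qquad S_0=K_0^{-1}=\frac{\N}{\D},
\end{equation}
with $\N=\slashed k+i\mu\gamma_5+m$ and $\D=k^2-\mu^2-m^2$. We also define
\begin{equation}
L(k)=\ln\det K(k)=2\ln\D+\tr(S_0Q)-\tfrac12\tr(S_0Q)^2+\cdots .
\end{equation}

Up to an overall constant, the one-loop effective action is
\begin{equation}
W=\sum_{l\ge1}\frac{(-1)^{l-1}}{l}\Tr\,(S_0V)^l,\qquad V=K[A]-K_0 .
\label{W}
\end{equation}
The amplitude $\Gamma_n$ is the part of $W$ linear in each of $n\geq2$ plane waves $\ve_ie^{-ip_i\cdot x}$, where $\sum p_i=0$. The Ward identities state that $\Gamma_n=0$ whenever some $\ve_i$ equals $p_i$.

A \emph{routing} is a choice of loop momentum in every diagram. Two routings differ by shifts $k\to k+u$, where $u$ is a linear combination of the $p_i$ chosen separately for each diagram. In the minimal theory we call a routing \emph{common} if it depends on the cyclic order of the photons but not on the position of the insertions of $Q$. The routing of Ref.~\cite{VCS} is of this kind. In a common routing,
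\begin{equation}
\Gamma_n=(-1)^{n-1}\sum_{\text{cyclic orders}}\int_k\tr\big[J_1(k+x_1)\cdots J_n(k+x_n)\big],\qquad p_i=x_i-x_{i+1}.
\label{Gn}
\end{equation}
Here $J_u=S\,\partial_uK$ and $\partial_u=u\cdot\partial/\partial k$, and a subscript $i$ stands for the vector $\ve_i$. The \emph{centered} routing is the one with $\sum x_i=0$. Since $K$ is linear in $k$ in the minimal theory,
\begin{equation}
\partial_uL=\tr J_u,\qquad \partial_uJ_x=-J_uJ_x .
\label{MC}
\end{equation}

\section{Divergent integrals, surface terms and prescriptions}
\label{basic}

An \emph{integrand} is a polynomial in $k$ and $\mu^2$ divided by a product of factors $\D(k+x_i)$. Its degree is the total degree in $(k,\mu)$ of the numerator minus that of the denominator. Put
\begin{equation}
E_n=\frac{(n-1)!}{\D^n},\qquad \partial_uE_n=-2(u\cdot k)E_{n+1}.
\end{equation}
The second relation also holds for $E_0\equiv-\ln\D$. Let $\A_j$ be the span of the basic integrands $P(k)E_n$ with $n\ge1$ and $P$ homogeneous of degree $j+2n$. Differentiation maps $\A_j$ into $\A_{j-1}$.

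We use $\mu^2=k^2-m^2-\D$ and iterate the usual identity
\begin{equation}
\frac1{\D(k+x)}=\frac1\D-\frac{2k\cdot x+x^2}{\D\;\D(k+x)} .
\end{equation}
This writes any integrand as
\begin{equation}
\varphi=\text{polynomial}+\sum_{j\ge-4}\varphi_j+\text{remainder},\qquad \varphi_j\in\A_j ,
\label{split}
\end{equation}
where the remainder has degree at most $-5$. The decomposition is unique, because monomials in $k$ times integer powers of $k^2-\mu^2$ are linearly independent. The polynomial is absent in a diagram, since each propagator decays as $\mu\to\infty$.

A \emph{prescription} is a linear functional $\I$ on integrands that vanishes on polynomials and equals $\int d^4k\,(2\pi)^{-4}\varphi|_{\mu=0}$ when $\deg\varphi\le-5$. It gives the meaning of $\int_k$ above. Convergent integrals are taken after Wick rotation, at Euclidean external momenta, where they are smooth because $m>0$. By Eq.~(\ref{split}), a prescription is a free choice of values for the basic divergent integrals. The same values are used in all diagrams, and they do not depend on the coefficients of $Q$. Implicit regularization with arbitrary surface terms is included, as are dimensional regularization and cutoffs of any shape once terms that vanish with the regulator are dropped.

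For $\deg\varphi\le-4$ the integrals of $\partial_u\varphi$ and of $\varphi(k+u)-\varphi(k)$ converge and vanish. Taylor's formula therefore gives, for every integrand, the finite sum
\begin{equation}
\I[\varphi(k+u)]=\sum_{l\ge0}\frac1{l!}\,\I[\partial_u^l\varphi].
\label{shift}
\end{equation}
Thus MRI, the invariance of $\I$ under all shifts, is equivalent to $\I[\partial_u\varphi]=0$ for all $u$ and $\varphi$.

To solve this condition, let $\av P$ be the average of a polynomial computed by Wick's rule with $\av{k^\alpha k^\beta}=\eta^{\alpha\beta}/2$. On each $\A_j$ set $\av{PE_n}=\av P$. Wick's rule gives $\av{\partial_uP}=2\av{(u\cdot k)P}$, and hence
\begin{equation}
\av{\partial_u\varphi}=0,\qquad \av{(x\cdot k)\,\partial_u\varphi}=-(x\cdot u)\av\varphi .
\label{gauss}
\end{equation}
The following fact is an elementary analog of the uniqueness of the noncommutative residue \cite{Paycha}.

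\medskip\noindent\textbf{Lemma.} \emph{A linear form $\Phi$ on $\A_j$ that vanishes on all derivatives of elements of $\A_{j+1}$ is a multiple of $\av{\,\cdot\,}$. For odd $j$ it is zero.}\medskip

To prove it, note that $(k_\alpha\partial_\beta-k_\beta\partial_\alpha)\varphi=\partial_\beta(k_\alpha\varphi)-\partial_\alpha(k_\beta\varphi)$. So $\Phi$ is Lorentz invariant, and on numerators of a fixed degree it is an invariant symmetric tensor. It vanishes in odd rank and equals $\lambda_r\av{\,\cdot\,}$ in rank $2r$, for some number $\lambda_r$. For $PE_n\in\A_{j+1}$ with $\deg P=2r+1$,
\begin{equation}
0=\Phi[\partial_u(PE_n)]=(\lambda_r-\lambda_{r+1})\av{\partial_uP}.
\end{equation}
We may choose $P$ with $\av{\partial_uP}\ne0$, so all the $\lambda_r$ coincide.

The prescriptions with MRI are therefore exactly those with $\I=I_j\av{\,\cdot\,}$ on $\A_j$, with one constant for each even $j\ge-4$. These are the tensor reduction rules of dimensional regularization. In particular $I_{-4}=I_{log}\equiv\I[\D^{-2}]$ and $I_{-2}=I_{quad}\equiv\I[\D^{-1}]$.

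A Lorentz covariant prescription vanishes on $\A_j$ for odd $j$. For $\deg P=2r$ it has the form
\begin{equation}
\I[PE_{r+2}]=(I_{log}-s_r)\av P,\qquad \I[PE_{r+1}]=(I_{quad}-t_r)\av P,\qquad s_0=t_0=0 .
\label{cov}
\end{equation}
The $s_r$ and $t_r$ are the logarithmic and quadratic surface terms. In the notation of Ref.~\cite{VCS}, $(s_1,s_2,s_3)=(\upsilon_0,\xi_0,\sigma_0)$ and $(t_1,t_2)=(\upsilon_2,\xi_2)$.

\section{Evaluation of the amplitudes}
\label{eval}

\subsection{Any number of photons}
\label{any}

We first recall why MRI is sufficient, in a form that covers every $Q$. The operators in Eq.~(\ref{W}) are sums of terms $e^{-iq\cdot x}G(k)$. The trace of such a term is $\I[\tr G]$ for $q=0$ and zero otherwise. Exchanging two factors inside a trace amounts to a shift of $k$, so MRI makes $\Tr$ cyclic. The gauge variation of $W$ is then
\begin{equation}
\delta W=\Tr\big(K[A]^{-1}\,i[\chi,K[A]]\big)=0 .
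\end{equation}
All Ward identities thus hold in all routings.

Conversely, suppose that a Ward identity holds in some routing. Differentiating $\Gamma_n|_{\ve_1=p_1}=0$ with respect to $p_1$ shows that $\Gamma_n$ vanishes at $p_1=0$. When all momenta are zero there is no choice of routing, and the constant potential only replaces $k$ by $k+A$. Hence
\begin{equation}
\Gamma_n(0)=\I[\partial_1\cdots\partial_nL]=0
\label{soft}
\end{equation}
is necessary, whatever the routing.

\subsection{Two-point function}

The rest of this section concerns the minimal theory. Define the totally antisymmetric expression
\begin{equation}
\omega(u,x,y)=\tr\big(J_u[J_x,J_y]\big),
\end{equation}
which has degree at most $-3$. With $p=p_1$ and the centered routing, Eqs.~(\ref{Gn}) and (\ref{MC}) give the integrand of $\Gamma_2$ as
\begin{equation}
-\tr\big[J_1(k+\tfrac p2)J_2(k-\tfrac p2)\big]=\partial_1\partial_2L+\tfrac12\,\omega(p,\ve_1,\ve_2)+O(p^2).
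\label{two}
\end{equation}
For $\ve_1=p$ the vertex is $K(k+\frac p2)-K(k-\frac p2)$. Canceling propagators and using Eq.~(\ref{shift}), we obtain
\begin{equation}
\Gamma_2\big|_{\ve_1=p}=\I\big[\partial_2L(k+\tfrac p2)-\partial_2L(k-\tfrac p2)\big]=\I[\partial_p\partial_2L]+\tfrac1{24}\I[\partial_p^3\partial_2L].
\label{WI2}
\end{equation}

\subsection{Three-point function}

In the centered routing $x_1=(p_1-p_3)/3$, and $x_2,x_3$ follow cyclically. The corresponding lines of the crossed diagram carry $k-x_i$. The term of the integrand linear in the momenta is therefore $-\sum_{\rm cyc}R(x_1,1,2,3)$, where
\begin{equation}
R(x,1,2,3)=\tr(J_xJ_1J_2J_3)-\tr(J_xJ_3J_2J_1).
\end{equation}
This function is cyclic in its four arguments and odd under their reversal. Equation (\ref{MC}) gives
\begin{align}
\partial_x\omega(\ve_1,\ve_2,\ve_3)&=-R(x,1,2,3)-R(x,2,3,1)-R(x,3,1,2),\nonumber\\
\partial_2\omega(\ve_1,x,\ve_3)&=+R(x,1,2,3)-R(x,2,3,1)-R(x,3,1,2).
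\end{align}
Subtracting these expresses $R$ as a total derivative. Since $\sum x_i=0$, the integrand of $\Gamma_3$ becomes
\begin{equation}
\partial_1\partial_2\partial_3L+\frac16\sum_{\rm cyc}\partial_2\,\omega(\ve_3,p_1-p_3,\ve_1)+O(p^2).
\label{three}
\end{equation}

We can now show that \emph{all Ward identities hold in every common routing, provided that}
\begin{equation}
\I[\partial^2L]=\I[\partial^3L]=\I[\partial^4L]=0,\qquad \I[\partial\omega]=0,
\label{crit}
\end{equation}
where the derivatives are taken in arbitrary directions. The argument applies at any order and to any subset of the coefficients.

Let $\I_0$ be a prescription with MRI. The difference $\I-\I_0$ vanishes in degrees below $-4$ and agrees with $\I$ on total derivatives. The integrand of $\Gamma_n$ has degree at most $-n$, and each order in the external momenta lowers this bound by one. Consider first the centered routing. For $n\ge5$ the two prescriptions agree. For $n=4$ they differ by $\I[\partial_1\partial_2\partial_3\partial_4L]$, and for $n=3$ by $\I$ applied to the two terms displayed in Eq.~(\ref{three}). These differences vanish, so the identities for $n\ge3$ follow from those of $\I_0$. The identity for $n=2$ follows from Eq.~(\ref{WI2}).

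A different common routing has no effect for $n\ge4$. By Eq.~(\ref{shift}), it changes a triangle by $\frac12\I[\partial_u(\partial_1\partial_2\partial_3L\pm\omega)]$. It changes $\Gamma_2$ by $\I[\partial_u\partial_1\partial_2L+\frac12\partial_u\omega+\frac12\partial_u^2\partial_1\partial_2L]$. Both changes are zero under the conditions (\ref{crit}).

\subsection{First order in Lorentz violation}

At first order $K=K_0(1+\theta)$ with $\theta=S_0Q$, so $J_u$ changes by $[J_u,\theta]+\partial_u\theta$. The commutator drops out of $\omega$, and the cyclic sum of $\partial_u[J_x,J_y]$ vanishes by Eq.~(\ref{MC}). The first-order part of $\omega$ is thus a total derivative:
\begin{equation}
\omega^{(1)}(u,x,y)=\partial_u\ell(x,y)+\partial_x\ell(y,u)+\partial_y\ell(u,x),
\label{om1}
\end{equation}
\begin{equation}
\ell(x,y)=\tr\big(S_0Q\,[S_0\slashed x,S_0\slashed y]\big)=-\frac1{2\D^2}\tr\big(Q\,\{[\slashed x,\slashed y],\N\}\big).
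\label{ell}
\end{equation}
The last equality is derived in the appendix. It gives zero for $Q=\slashed u$, which shows that $\omega$ vanishes at zeroth order. For $Q=\gamma_5\slashed w$ it gives $\ell=-2\tr(\gamma_5\slashed w\slashed x\slashed y\slashed k)/\D^2$. Once terms odd in $\mu$ are dropped, only $d^{\rho\nu}$ contributes to $\ell$ in degree $-2$, and
\begin{equation}
X(x,y)\equiv\av{\ell_{-2}(x,y)}=-d^{\rho\nu}\tr(\gamma_5\gamma_\rho\slashed x\slashed y\gamma_\nu).
\label{X}
\end{equation}
This vanishes identically if and only if $d^{\rho\nu}$ is symmetric. The first-order part of $L$ is
\begin{equation}
L^{(1)}=\frac{4}{\D}\big[c^{\rho\nu}k_\rho k_\nu+(me-a)\cdot k\big],
\label{L1}
\end{equation}
and has no component in $\A_{-2}$.

\section{The relation between gauge and routing invariance}
\label{relation}

\subsection{The minimal theory to all orders}

Only degrees $j\le-2$ occur in the minimal amplitudes.

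\medskip\noindent\textbf{Theorem 1.} \emph{For any prescription $\I$ the following statements about the minimal theory are equivalent.}
\begin{enumerate}
\item[(i)] \emph{All Ward identities hold to all orders in some routing.}
\item[(ii)] \emph{$\Gamma_2$ vanishes at zero momentum, to all orders in $a$, $c$ and $e$.}
\item[(iii)] \emph{There are numbers $I_{quad}$, $I_{log}$ and a vector $\zeta$ such that}
\begin{equation}
\I[\varphi]=I_{quad}\av\varphi\ \text{ on }\A_{-2},\qquad
\I[\varphi]=-\av{(\zeta\cdot k)\varphi}\ \text{ on }\A_{-3},\qquad
\I[\varphi]=I_{log}\av\varphi\ \text{ on }\A_{-4}.
\label{class}
\end{equation}
\item[(iv)] \emph{All Ward identities hold to all orders in every common routing.}
\end{enumerate}
\emph{Such a prescription leaves every diagram routing invariant if and only if $\zeta=0$.}\medskip

Clearly (iv) implies (i), and (i) implies (ii) by Eq.~(\ref{soft}). Assume (ii). Keep only $a$, $e$ and a symmetric $c$, and put $\Lambda=1+c$. Then
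\begin{equation}
L=2\ln\big[(\Lambda k-a)^2-(m-e\cdot k)^2-\mu^2\big].
\label{Lace}
\end{equation}
Write $C=\Lambda^2-1$ and $\D_C=\D+k\cdot Ck$. The relation between $c$ and $C$ is invertible as a power series, so $C$ is an arbitrary symmetric matrix. The $n$th powers of quadratic forms span the homogeneous polynomials of degree $2n$. Expanding in $C$, we therefore find the following.
\begin{itemize}
\item For $a=e=0$ we have $L=2\ln\D_C$. Its terms $(k\cdot Ck)^n/\D^n$ with $n\ge1$ span $\A_0$.
\item For $a=0$, the part of $L$ linear in $e$ is $4m(e\cdot k)/\D_C$. Its terms span $\A_{-1}$.
\item For $e=\Lambda a/m$, the part of $L$ quadratic in $a$ is $2[a^2-(e\cdot k)^2]/\D_C$. The second contribution lies in $\A_0$, and the terms of the first span $\A_{-2}$.
\end{itemize}
Since $\I[\partial_\alpha\partial_\beta L]=0$ at each order, $\I[\partial_\alpha\partial_\beta\varphi]=0$ for all $\varphi$ in $\A_0$, $\A_{-1}$ and $\A_{-2}$.

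This says that the form $\varphi\mapsto\I[\partial_\alpha\varphi]$ satisfies the hypothesis of the Lemma on $\A_{-1}$, $\A_{-2}$ and $\A_{-3}$. It therefore vanishes on $\A_{-1}$ and $\A_{-3}$, and equals $\zeta_\alpha\av\varphi$ on $\A_{-2}$ for some $\zeta$. The Lemma now applies a second time, to $\I$ itself on $\A_{-2}$ and $\A_{-4}$. By Eq.~(\ref{gauss}) it also applies to $\I[\varphi]+\av{(\zeta\cdot k)\varphi}$ on $\A_{-3}$. This proves (iii).

Assume (iii). For every integrand of degree at most $-1$,
\begin{equation}
\I[\partial_u\varphi]=(u\cdot\zeta)\av{\varphi_{-2}}.
\label{zeta}
\end{equation}
If $\varphi$ is a first or higher derivative of $L$, then $\varphi_{-2}$ is the derivative of an element of $\A_{-1}$, and its average is zero. If $\varphi=\omega$, then $\varphi_{-2}=0$. The conditions (\ref{crit}) hold, and (iv) follows.

For $\zeta=0$, Eq.~(\ref{zeta}) gives MRI. For $\zeta\ne0$, consider the two-point diagram with one insertion of $d$ on a given fermion line. A shift changes its part antisymmetric in the polarizations by $\pm\frac12(u\cdot\zeta)X(\ve_1,\ve_2)$, which is not identically zero. This completes the proof.

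The vector $\zeta$ does affect the amplitudes. By Eqs.~(\ref{two}), (\ref{om1}) and (\ref{zeta}), it contributes to $\Gamma_2$ the transverse term
\begin{equation}
\tfrac12\big[(\zeta\cdot p)X(\ve_1,\ve_2)+(\zeta\cdot\ve_1)X(\ve_2,p)+(\zeta\cdot\ve_2)X(p,\ve_1)\big].
\end{equation}

\subsection{Nonminimal operators}

\noindent\textbf{Theorem 2.} \emph{Let $\Delta\ge5$. Suppose that in some routing $\Gamma_2$ obeys its Ward identity at first order in the nonminimal operators of mass dimension at most $\Delta$, and to all orders in $a$ and $c$. Then $\I[\partial_u\varphi]=0$ for every integrand of degree at most $\Delta-6$. In the full nonminimal theory, the Ward identities hold in some routing if and only if $\I$ has MRI.}\medskip

At first order in these operators, diagrams with two or more photons have degree at most $\Delta-6$. Each of them is therefore routing invariant. The case $\Delta=5$ already gives $\zeta=0$.

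For the proof, add to $Q$ the term $\frac12\tau^{\alpha\beta}F_{\alpha\beta}\,U(\pi)$, with $\tau$ antisymmetric and $U$ a matrix polynomial. Every diagram linear in $\tau$ carries an explicit external momentum from $F_{\alpha\beta}$. To leading order we can set $p=0$ everywhere else, so the routing and the ordering of the factors are irrelevant. The other photon is then a constant potential, and the part of $\Gamma_2$ linear in $\tau$ is
\begin{equation}
-i\tau^{\alpha\beta}p_\alpha\big[\ve_{1\beta}\,(Y\cdot\ve_2)-\ve_{2\beta}\,(Y\cdot\ve_1)\big]+O(p^2),\qquad Y_\nu=\I[\partial_\nu\tr(US)].
\end{equation}
Setting $\ve_1=p$ leaves $i\tau^{\alpha\beta}p_\alpha\ve_{2\beta}(Y\cdot p)$, so the Ward identity requires $Y=0$. We make three choices of $U$ and expand in $C$ as before.
\begin{itemize}
\item For $U=1$ and $a=0$, $\tr S=4m/\D_C$. Its terms span $\A_{-2}$.
\item For $U=1$, the part of $\tr S$ linear in $a$ is $8m(a\cdot\Lambda k)/\D_C^2$. Its terms span $\A_{-3}$.
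\item For $U=\gamma^\nu U_\nu(k)$, with $U_\nu$ homogeneous of degree $l\ge0$, and $a=0$, $\tr(US)=4U_\nu(\Lambda k)^\nu/\D_C$. The numerator is an arbitrary homogeneous polynomial of degree $l+1$, so the terms span $\A_{l-1}$.
\end{itemize}
The first two operators have dimension five and the third has dimension $5+l$. Thus $\I[\partial_u\varphi]=0$ on $\A_j$ for $-3\le j\le\Delta-6$, and lower degrees need no condition. Letting $\Delta$ be arbitrary gives MRI. The converse was shown in Sec.~\ref{any}.

By the Lemma, a gauge invariant prescription for the full theory is necessarily Lorentz covariant. It can differ from dimensional regularization only in the constants $I_j$. The necessity arguments for Theorems 1 and 2 use no coupling that contains $\gamma_5$, so they do not depend on how such couplings are treated.

\subsection{Covariant prescriptions order by order}

We return to the minimal theory with the prescriptions (\ref{cov}). Through order $N$ in the coefficients, the term of order $l$ in the momenta of an $n$-photon diagram has degree at most $-n-l$ and denominator at most $\D^{N+n+l}$. Hence only the $2N+3$ surface terms $t_1,\dots,t_{N+1}$ and $s_1,\dots,s_{N+2}$ occur.

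\medskip\noindent\textbf{Theorem 3.} \emph{Let $\I$ be covariant.}
\begin{enumerate}
\item[(a)] \emph{Through first order, with $d^{\rho\nu}$ symmetric and all other coefficients arbitrary, the Ward identities hold in some routing if and only if}
\begin{equation}
\upsilon_2=\xi_2=0,\qquad \xi_0=2\upsilon_0,\qquad \sigma_0=3\upsilon_0 .
\label{123}
\end{equation}
\emph{They then hold in every common routing. For $\upsilon_0\neq0$ MRI is violated.}
\item[(b)] \emph{Through first order with $d^{\rho\nu}$ unrestricted, or through order $N\ge2$ with or without $d^{\rho\nu}$, they hold in some routing if and only if all $2N+3$ surface terms vanish.}
\end{enumerate}

Take $c^{\rho\nu}\propto w^\rho w^\nu$. The term of order $n$ in $C$ of $2\ln\D_C$ is a nonzero multiple of $(w\cdot k)^{2n}E_n$. Apply Eq.~(\ref{soft}) to two and to four photons, all polarized along a vector $u$ orthogonal to $w$, with $u^2w^2\ne0$. The integrals (\ref{A2}) and (\ref{A4}) give
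\begin{equation}
t_{n+1}=t_n,\qquad s_{n+2}-2s_{n+1}+s_n=0,\qquad 0\le n\le N .
\end{equation}
In any routing we therefore need
\begin{equation}
t_r=0,\qquad s_r=r\,\upsilon_0
\label{arith}
\end{equation}
for all the ranks that occur. The other ranks are irrelevant, so we may assume Eq.~(\ref{arith}) for all $r$.

For $\varphi\in\A_{-3}$ with numerator of degree $2r+1$, Eq.~(\ref{cov}) gives
\begin{equation}
\I[\partial_u\varphi]=2(s_{r+1}-s_r)\av{(u\cdot k)\varphi}=2\upsilon_0\av{(u\cdot k)\varphi}.
\label{one}
\end{equation}
Derivatives of elements of $\A_{-1}$ and $\A_{-2}$ integrate to zero, by $t_r=0$ and by covariance respectively. With Eq.~(\ref{gauss}) we conclude that
\begin{equation}
\I[\partial_u\partial_x\varphi]=-2\upsilon_0\,(u\cdot x)\av{\varphi_{-2}}
\label{twoder}
\end{equation}
for any integrand of degree at most zero, and also for $\varphi=L$. It follows that third and higher derivatives integrate to zero.

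Through first order, $L$ has no component in $\A_{-2}$, by Eq.~(\ref{L1}). The first three conditions in Eq.~(\ref{crit}) thus hold. For the last one, Eqs.~(\ref{om1}) and (\ref{twoder}) give
\begin{equation}
\I[\partial_z\omega(u,x,y)]=-2\upsilon_0\big[(z\cdot u)X(x,y)+(z\cdot x)X(y,u)+(z\cdot y)X(u,x)\big],
\label{dom}
\end{equation}
which vanishes for symmetric $d$. On the other hand, by Eqs.~(\ref{ell}) and (\ref{one}), shifting the two-point diagram with one insertion of $b$ changes it by $\pm\upsilon_0\tr(\gamma_5\slashed b\slashed\ve_1\slashed\ve_2\slashed u)$. This proves (a).

In (b), sufficiency follows from Sec.~\ref{any}, and it remains to show that $\upsilon_0=0$ is necessary. At second order in $e$ alone, Eq.~(\ref{Lace}) has $L_{-2}=-4m^2(e\cdot k)^2E_2$. Equation (\ref{twoder}) then gives a photon mass,
\begin{equation}
\Gamma_2(0)=4\upsilon_0\,m^2\,(e\cdot e)\,(\ve_1\cdot\ve_2).
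\label{emass}
\end{equation}
This settles $N\ge2$.

For $N=1$, choose mutually orthogonal non-null vectors $w,h,y$. Set $d^{\rho\nu}=w^\rho h^\nu$, $\ve_1=y$ and $\ve_2=\ve_3=w$. The three-photon diagrams with $d$ at a vertex vanish, because $h\cdot\ve_i=0$. In each of the others, the linearly divergent part is a trace of an odd number of $\gamma_5$'s with $\slashed k$, $\slashed w$ and $\slashed y$. It vanishes because only three vectors are available. This amplitude is therefore independent of the routing. From Eqs.~(\ref{three}) and (\ref{dom}), it differs from its value under a prescription with MRI by
\begin{equation}
-\upsilon_0\,w^2\,X(p_1,y).
\label{obs}
\end{equation}
In any routing the difference between the two amplitudes is a polynomial of degree at most one in $p_1,p_2$. If the Ward identities hold, it vanishes at $p_1=0$ and at $p_2=0$, and hence identically. Since $X(p_1,y)\ne0$ for $p_1$ outside the span of $w,h,y$, Eq.~(\ref{obs}) requires $\upsilon_0=0$. This proves (b).

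At first order, then, the equivalence asserted in Ref.~\cite{VCS} holds only by virtue of the antisymmetric part of $d^{\rho\nu}$. That part can be removed at this order by a field redefinition \cite{CM}. The formulas of Ref.~\cite{VCS} appear to exclude the solution (\ref{123}) even without it, and the appendix traces the differences.

\subsection{The induced Chern-Simons term}

Keep only $b$, and let $\I$ be covariant. In the centered routing, Eqs.~(\ref{two}), (\ref{om1}) and (\ref{ell}) give the term of $\Gamma_2$ linear in $b$ and in $p$:
\begin{equation}
3\upsilon_0\tr(\gamma_5\slashed b\slashed p\slashed\ve_1\slashed\ve_2).
\label{CS}
\end{equation}
It is transverse for any $\upsilon_0$. At order $b^2$, Eqs.~(\ref{Lb}) and (\ref{Aq}) give, for $\ve_1=\ve_2=u$,
\begin{equation}
\Gamma_2(0)=-8\upsilon_0\,b^2u^2-(\xi_0-2\upsilon_0)\big[20\,b^2u^2-8(b\cdot u)^2\big].
\label{bmass}
\end{equation}
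The Ward identity at order $b^2$ therefore forces $\upsilon_0=\xi_0=0$. The Chern-Simons term at order $b$ then vanishes in every routing.

As a check, symmetric integration has $\upsilon_0=i/32\pi^2$ and $\xi_0=5i/96\pi^2$. Up to overall conventions, Eq.~(\ref{CS}) then reproduces the coefficient $3/8\pi^2$ in the polarization tensor of Ref.~\cite{JK}. Equation (\ref{bmass}) reproduces the nontransverse term $(b^2\eta^{\alpha\beta}+2b^\alpha b^\beta)/24\pi^2$ of Ref.~\cite{Altschul}.

A vanishing Chern-Simons term was obtained in Refs.~\cite{CG,Bonneau} by requiring gauge invariance of the local axial current. Here it follows from the photon Ward identity and the use of one prescription for all diagrams. Both Eq.~(\ref{CS}) and Eq.~(\ref{bmass}) depend on the rule for $\gamma_5$. With an anticommuting $\gamma_5$, Ref.~\cite{BSNH} found that order $b^2$ leaves $\upsilon_0$ free. Equation (\ref{emass}) shows that second order in $e$ fixes $\upsilon_0=0$ under either rule.

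\section{Concluding remarks}
\label{concl}

We have classified the one-loop prescriptions that respect the photon Ward identities of EQED. MRI is always sufficient. Its necessity depends on how many integrals the theory can probe. At first order with symmetric $d^{\rho\nu}$, one covariant surface term survives. Second order removes it, as would a mass insertion, which adds a multiple of $1/\D$ to $L$. A noncovariant vector survives to all orders in the minimal theory and is removed at dimension five. In the full theory only the routing invariant prescriptions remain.

The gauge invariant prescriptions can be used at higher loops by the textbook argument \cite{Peskin}. One evaluates closed fermion loops first, in the centered routing, and multiplies each photon propagator by a smooth function of compact support away from zero momentum. A photon contracted with its momentum then gives zero on a closed loop and telescopes along an open line at fixed photon momenta. The regularized Green functions thus satisfy the Ward-Takahashi identities at every loop order.

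Our results are perturbative in the Lorentz-violating coefficients and concern prescriptions that do not depend on them. We have not classified prescriptions that act directly on multiloop integrals.

\section*{Appendix}

\emph{Traces.} From $\N\slashed x=2k\cdot x-\slashed xK_0$ and $K_0\N=\D$ we get $\N\slashed x\N=2(k\cdot x)\N-\D\slashed x$. Using this twice,
\begin{equation}
\tr(QS_0\slashed xS_0\slashed yS_0)=\frac{4(k\cdot x)(k\cdot y)\tr(Q\N)}{\D^3}-\frac{2(k\cdot x)\tr(Q\slashed y)+\tr(Q\slashed x\slashed y\N)}{\D^2}.
\end{equation}
Antisymmetrizing in $x,y$ and using $\big[[\slashed x,\slashed y],\N\big]=4(k\cdot y)\slashed x-4(k\cdot x)\slashed y$ gives Eq.~(\ref{ell}).

For $Q=-\gamma_5\slashed b$, a chiral rotation combines $m$ and $\mu$ into the mass $\sqrt{m^2+\mu^2}$ without changing the determinant. The known dispersion relation \cite{CK} then reads $\det K=(\D-b^2)^2+4[b^2k^2-(b\cdot k)^2]$, and the second-order part of $L$ is
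\begin{equation}
L^{(2)}=-2b^2E_1+4\big[b^2k^2-(b\cdot k)^2\big]E_2 .
\label{Lb}
\end{equation}

\emph{Integrals.} For $n\ge0$,
\begin{align}
\partial_u^2E_n&=-2u^2E_{n+1}+4(u\cdot k)^2E_{n+2},\nonumber\\
\partial_u^4E_n&=12(u^2)^2E_{n+2}-48u^2(u\cdot k)^2E_{n+3}+16(u\cdot k)^4E_{n+4}.
\end{align}
If $P=(w\cdot k)^{2n}$ and $u\cdot w=0$, the averages factorize and Eq.~(\ref{cov}) yields
\begin{align}
\I[\partial_u^2(PE_n)]&=-2u^2\av P\,(t_{n+1}-t_n),\label{A2}\\
\I[\partial_u^4(PE_n)]&=-12(u^2)^2\av P\,(s_{n+2}-2s_{n+1}+s_n).\label{A4}
\end{align}
For any homogeneous quadratic $P$ the same rules give
\begin{equation}
\I[\partial_u^2E_1]=-2\upsilon_0u^2,\qquad
\I[\partial_u^2(PE_2)]=-(\xi_0-2\upsilon_0)\,\partial_u^2P-2(\xi_0-\upsilon_0)\,u^2\av P .
\label{Aq}
\end{equation}

\emph{Comparison with Ref.~\cite{VCS}.} We refer to the arXiv text. In its routing, the two-point identity is $\I[\partial_\nu L(k)-\partial_\nu L(k-p)]$. For symmetric traceless $c$, the part cubic in $p$ is
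\begin{equation}
-8(\sigma_0-3\xi_0+3\upsilon_0)\big[(p\cdot cp)\,p_\nu+p^2(cp)_\nu\big],
\end{equation}
which vanishes on the solution (\ref{123}). The two structures must have equal coefficients, because they come from the totally symmetric tensor $\I[\partial^4L]$. In Ref.~\cite{VCS} they multiply $\xi_0-\upsilon_0$ with coefficients $48$ and $32$, instead of $24$ and $24$.

The origin is one integral. The part of $\D(k-p)^{-2}$ cubic in $p$ is $32(k\cdot p)^3\D^{-5}-12p^2(k\cdot p)\D^{-4}$. The cubic part of $\I[k^\alpha k^\beta k^\gamma\,\D(k-p)^{-2}]$ is therefore
\begin{equation}
p^\alpha p^\beta p^\gamma(I_{log}-\sigma_0)+\tfrac12p^2\,p^{\{\alpha}\eta^{\beta\gamma\}}(\xi_0-\sigma_0),
\end{equation}
where the braces denote the sum of the three distinct terms. The value tabulated in Ref.~\cite{VCS} exceeds this by $(\xi_0-\upsilon_0)\big(3p^\alpha p^\beta p^\gamma+\frac12p^2p^{\{\alpha}\eta^{\beta\gamma\}}\big)$, which accounts exactly for the discrepancy.

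For symmetric $d$, Eqs.~(\ref{om1}), (\ref{X}) and (\ref{Aq}) show that the three-point identity in a common routing involves only $\xi_0-2\upsilon_0$. Reference \cite{VCS} reports $\xi_0-\upsilon_0$. That combination results if $\gamma_5$ is first anticommuted through an adjacent propagator, a step that the stated trace rule excludes.

\end{document}
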